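\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted BN loci and Clifford's Theorem]{Twisted Brill-Noether loci and Clifford's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brambila-Paz and Newstead which produces a non-empty twisted Brill-Noether locus, often of negative expected dimension, from two untwisted ones. We show directly that multiplication of sections is injective for any two semistable bundles of slopes $<2$ and $\le2g$ on a curve of genus $g\ge2$. The classification of bundles of small slope is not needed.
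\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The aim of this note is to simplify the proof of the principal existence theorem in \cite{bn1}. There Brambila-Paz and Newstead, continuing the study of twisted Brill-Noether (BN) loci made in \cite{hhn}, obtain many non-empty loci of negative expected dimension by tensoring two stable bundles with sections. Their proof rests on the structure theory for bundles of slope less than $2$ developed in \cite{bgn,me}. We replace this theory by one application of Clifford's Theorem, and reach a stronger conclusion.

Fix a smooth irreducible complex projective curve $C$ of genus $g\ge2$. Inside the moduli space $M(n,d)$ of stable bundles of rank $n$ and degree $d$, the condition $h^0(E)\ge k$ defines the \textit{BN locus} $B(n,d,k)$. Given two moduli spaces $M_i=M(n_i,d_i)$, the \textit{universal twisted BN locus} is
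\[
B^k(\cU_1,\cU_2):=\{(E_1,E_2)\in M_1\times M_2\,|\,h^0(E_1\otimes E_2)\ge k\}.
\]
Its \textit{expected dimension} is
\begin{equation}\label{beta}
\beta^k(\cU_1,\cU_2):=(n_1^2+n_2^2)(g-1)+2-k(k-\chi),
\end{equation}
where $\chi:=n_2d_1+n_1d_2-n_1n_2(g-1)$. The loci $\widetilde{B}(n,d,k)$ and $\widetilde{B}^k(\cU_1,\cU_2)$ are defined in the same way for S-equivalence classes $[E]$ of semistable bundles, with the graded bundle $\gr E$ in place of $E$.

The theorem in question is \cite[Theorem 1.2]{bn1}.

\begin{theorem}\label{main}
For $i=1,2$, let $n_i\ge2$, $d_i\ge1$ and $k_i\ge1$ be integers such that $B(n_i,d_i,k_i)\ne\emptyset$. Put $k=k_1k_2$, $\mu_i=d_i/n_i$ and $\lambda_i=k_i/n_i$.
\begin{itemize}
\item[(i)] The locus $B^k(\cU_1,\cU_2)$ is non-empty whenever $\mu_1<2$ and $\mu_2\le2g$.
\item[(ii)] If the $\mu_i$ and $\lambda_i$ are kept fixed and satisfy $\mu_1+\mu_2<\lambda_1\lambda_2+g-1$, then $\beta^k(\cU_1,\cU_2)<0$ once $n_1$ and $n_2$ are large enough.
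\end{itemize}
\end{theorem}

Part (ii) is a one-line calculation (Lemma \ref{number}). Part (i) is contained in Theorem \ref{product}, which also includes the semistable version \cite[Theorem 4.3(ii)]{bn1}. It is an immediate consequence of Proposition \ref{inj}, according to which
\begin{equation}\label{mult}
H^0(E_1)\otimes H^0(E_2)\lra H^0(E_1\otimes E_2)
\end{equation}
is injective for \textit{all} semistable $E_1$, $E_2$ with $\mu(E_1)<2$ and $\mu(E_2)\le2g$.

The proof of (i) in \cite{bn1} is modelled on \cite[Lemmas 3.4, 3.6 and 3.7]{bmno}, where $E_2$ is a line bundle. One first finds a bundle $E_1\in B(n_1,d_1,k_1)$ of one of three special forms \cite[Theorem 2.6]{bn1}, and then treats each form in turn. The first step requires Mercat's upper bound for $h^0(E_1)$, his classification of the bundles attaining it (which involves Butler's stability theorem \cite{bu}), and his construction of stable bundles in the intermediate degrees \cite{me}. The sequel \cite{bn2} gives further results of this kind when one factor is a dual span bundle. The proof below uses none of these results and does not divide into cases according to $E_1$. It assumes only Riemann-Roch, Serre duality, the Harder-Narasimhan filtration and Clifford's Theorem for line bundles.

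The tools are not new. The extension of Clifford's Theorem to semistable bundles, which we prove for completeness, is due to Xiao (see \cite[Theorem 2.1]{bgn}). Dual spans were combined with Clifford's Theorem by Paranjape and Ramanan \cite{pr} and by Butler \cite{bu} to prove stability of kernel bundles; related estimates using Harder-Narasimhan filtrations appear in \cite[Section 4]{hp} and \cite[Lemma 4.1]{mo}. The case of Proposition \ref{inj} in which $E_2$ is the canonical bundle is a known consequence of \cite{pr}. What we add is the observation that the method can be applied to the subsheaf of $E_1$ generated by the sections occurring in an element of the kernel of \eqref{mult}. It is then unnecessary to know anything about the structure of $E_1$.

Section \ref{back} recalls dual spans and Clifford's Theorem, and Theorem \ref{main} is proved in subsection \ref{ssproof}. The remainder of the note is not needed for that proof. It gives examples and recovers the other two main theorems of \cite{bn1}, on the BN map (subsection \ref{ssmap}) and on kernel bundles (section \ref{kernel}). For these we keep the deductions made in \cite{bn1}; what changes is that their key inputs, namely Theorem \ref{product} and Butler's theorem, now come from the same short argument.

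We write $K_C$ for the canonical bundle and $\mu(E)=\deg E/\rk E$ for the slope of a non-zero bundle $E$. The \textit{HN factors} $G_1,\ldots,G_\ell$ of a bundle $F$ are the successive quotients of its Harder-Narasimhan filtration. They are semistable with strictly decreasing slopes, $G_1$ is a subbundle of $F$, and $G_\ell$ is a quotient of $F$.

\section{Dual spans and Clifford's Theorem}\label{back}

\subsection{Dual span bundles}
If a subspace $V\subset H^0(A)$ generates the bundle $A$, the \textit{dual span} $D_{A,V}$ is defined by the exact sequence
\begin{equation}\label{span}
0\lra D_{A,V}^*\lra V\otimes\cO_C\lra A\lra0.
\end{equation}
It has rank $\dim V-\rk A$ and degree $\deg A$. Its last HN factor is a quotient of $V^*\otimes\cO_C$, so all its HN factors have slope $\ge0$. When $V=H^0(A)$, we write simply $D_A$.

\subsection{Clifford's Theorem}
The classical theorem \cite[Chapter III, \S1]{acgh} says that a line bundle $L$ with $h^0(L)>0$ and $h^1(L)>0$ satisfies $h^0(L)\le1+\frac12\deg L$. Here is Xiao's extension, with his proof.

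\begin{lem}\label{cliff}
If $G$ is semistable and $0\le\mu(G)\le2g$, then
\[h^0(G)\le\rk G+\tfrac12\deg G.\]
\end{lem}

\begin{proof}
Let $r=\rk G$. If $h^1(G)=0$, then $h^0(G)=r+\deg G-rg$, and $rg\ge\frac12\deg G$. We may therefore suppose that $h^0(G)$ and $h^1(G)$ are both positive. The case $r=1$ is now classical, and we use induction on $r$.

For $r\ge2$, choose $G'$ of maximal slope $\mu'$ among the non-zero proper subbundles of $G$, and let $G''=G/G'$ have slope $\mu''$. Since $G$ is semistable and has a non-zero section, $0\le\mu'\le\mu(G)\le\mu''$. By the choice of $G'$, every non-zero proper subbundle of $G'$ or of $G''$ has slope $\le\mu'$, so both bundles are semistable. By Serre duality, $G$ has a quotient line bundle $L\subset K_C$. The kernel of $G\to L$ has slope $\le\mu'$, whence
\[2g-2\ge\deg L\ge\deg G-(r-1)\mu'=\mu''+(\rk G''-1)(\mu''-\mu')\ge\mu''.\]
Thus the inductive hypothesis applies to $G'$ and $G''$, and we conclude from $h^0(G)\le h^0(G')+h^0(G'')$.
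\end{proof}

\section{Products of BN loci}\label{first}

\subsection{The proof}\label{ssproof}

\begin{prop}\label{inj}
Let $E_1$ and $E_2$ be semistable bundles with $\mu(E_1)<2$ and $\mu(E_2)\le2g$. Then the multiplication map \eqref{mult} is injective.
\end{prop}

\begin{proof}
Suppose that $\tau\ne0$ lies in the kernel. Write $\tau=\sum_{j=1}^m s_j\otimes t_j$ with $m$ as small as possible, so that the $s_j$ are linearly independent and so are the $t_j$. Let $V\subset H^0(E_1)$ be the span of the $s_j$, let $A\subset E_1$ be the subsheaf generated by $V$, and put $F=D_{A,V}$. Note that $A$ is a non-zero bundle with $\mu(A)\le\mu(E_1)<2$.

From \eqref{span} we obtain an exact sequence
\[0\lra\Hom(F,E_2)\lra V\otimes H^0(E_2)\lra H^0(A\otimes E_2).\]
The last term is a subspace of $H^0(E_1\otimes E_2)$, so $\tau$ comes from some $\varphi\in\Hom(F,E_2)$. In other words, the map $V^*\otimes\cO_C\to E_2$ given by $t_1,\ldots,t_m$ factors through $\varphi:F\to E_2$. In particular, $\varphi(H^0(F))$ contains the $m$ independent sections $t_j$.

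Let $G_i$ be the HN factors of $F$, and let $F_+\subset F$ be the term of the filtration (possibly zero) made up of the factors of slope $>2g$. As $E_2$ is semistable of slope $\le2g$, the map $\varphi$ factors through $F/F_+$. All the $G_i$ have slope $\ge0$, so Lemma \ref{cliff} gives
\begin{align*}
m\le h^0(F/F_+)&\le\sum_{\mu(G_i)\le2g}\left(\rk G_i+\tfrac12\deg G_i\right)\\
&\le\rk F+\tfrac12\deg F=m-\rk A+\tfrac12\deg A.
\end{align*}
This says that $\mu(A)\ge2$, a contradiction.
\end{proof}

The next lemma is the calculation of \cite[Lemma 4.2]{bn1}.

\begin{lem}\label{number}
Fix positive rationals $\mu_i$, $\lambda_i$ with $\mu_1+\mu_2<\lambda_1\lambda_2+g-1$, and let $d_i=n_i\mu_i$, $k_i=n_i\lambda_i$ and $k=k_1k_2$. Then $\beta^k(\cU_1,\cU_2)<0$ for $n_1,n_2\gg0$.
\end{lem}

\begin{proof}
By \eqref{beta}, as $n_1,n_2\to\infty$, the quotient $\beta^k(\cU_1,\cU_2)/n_1^2n_2^2$ tends to $-\lambda_1\lambda_2(\lambda_1\lambda_2+g-1-\mu_1-\mu_2)$, which is negative.
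\end{proof}

\begin{theorem}\label{product}
Let $n_i$, $k_i$ be positive integers, $d_1<2n_1$, $d_2\le2gn_2$ and $k=k_1k_2$. Then
\begin{itemize}
\item[(i)] $B(n_1,d_1,k_1)\times B(n_2,d_2,k_2)\subset B^k(\cU_1,\cU_2)$;
\item[(ii)] $\widetilde{B}(n_1,d_1,k_1)\times\widetilde{B}(n_2,d_2,k_2)\subset\widetilde{B}^k(\cU_1,\cU_2)$, and if this product is non-empty, so is $\widetilde{B}(n_1n_2,n_2d_1+n_1d_2,k)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{inj} gives $h^0(E_1\otimes E_2)\ge h^0(E_1)h^0(E_2)$, which proves (i). Applied to $\gr E_1$ and $\gr E_2$, it proves the inclusion in (ii). The last assertion follows because, over $\mathbb C$, a tensor product $G$ of semistable bundles is semistable, and $h^0(\gr G)\ge h^0(G)$.
\end{proof}

Theorem \ref{product}(i) and Lemma \ref{number} complete the proof of Theorem \ref{main}.

\subsection{Examples}

\begin{ex}
Let $E$ be semistable of rank $n$ and degree $d$, with $0<d<2n$. Proposition \ref{inj} for the pair $(E,K_C)$ gives
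\[g\,h^0(E)\le h^0(E\otimes K_C)=d+n(g-1).\]
This is the upper bound of \cite{bgn,me}. It is an ingredient of the proof in \cite{bn1}, whereas here it is a consequence.
\end{ex}

\begin{ex}
As in \cite[Example 4.6]{bn1}, take both factors equal to $B(2,3,2)$, which is non-empty by \cite{me}. Then $\beta^4(\cU_1,\cU_2)=42-8g$ is negative for $g\ge6$. Nevertheless $B^4(\cU_1,\cU_2)$ contains the whole of $B(2,3,2)\times B(2,3,2)$.
\end{ex}

\subsection{The BN map}\label{ssmap}
A rational point $(\mu,\lambda)$ is said to \textit{support} a non-empty locus $\widetilde{B}(n,d,k)$ if $(\mu,\lambda)=(d/n,k/n)$. In \cite[Sections 4 and 5]{bmno}, two regions T and BMNO are described, each point of which supports such loci for infinitely many $n$. The region BPN of \cite{bn1} consists of the points $(\mu_1+\mu_2,\lambda_1\lambda_2)$ with
\[(\mu_i,\lambda_i)\in\mathrm{T}\cup\mathrm{BMNO},\qquad0<\mu_1<2,\qquad0<\mu_2\le2g-2-\mu_1,\]
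and of their Serre duals. By Theorem \ref{product}(ii), these points support non-empty loci of rank $n_1n_2$ for infinitely many $n_1$, $n_2$.

Now let $g\ge5$. By the definitions of the two regions, BMNO contains $(\frac54,1+\frac1{4g})$, while every point of $\mathrm{T}\cup\mathrm{BMNO}$ with $2<\mu<3$ satisfies $\lambda\le1+\frac{\mu-2}g$. Hence $\bigl(\frac52,(1+\frac1{4g})^2\bigr)$ lies in BPN but not in $\mathrm{T}\cup\mathrm{BMNO}$. These two conclusions make up \cite[Theorem 4.8]{bn1}.

\section{Kernel bundles}\label{kernel}

\subsection{Stability}
The remaining main theorem of \cite{bn1} depends on Butler's theorem \cite[Theorem 1.2]{bu}. We show that the argument of Proposition \ref{inj} proves this too. For slope exactly $2g$, we need the case of equality in Lemma \ref{cliff}. Recall that, on a non-hyperelliptic curve, only $\cO_C$ and $K_C$ give equality in the classical theorem \cite[Chapter III, \S1]{acgh}.

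\begin{lem}\label{equal}
Let $C$ be non-hyperelliptic, and let $G$ be semistable with $0<\mu(G)\le2g-2$ and $h^0(G)=\rk G+\frac12\deg G$. Then $K_C$ is a subbundle of $G$.
\end{lem}

\begin{proof}
By Riemann-Roch, $h^1(G)>0$. So $G\cong K_C$ if $\rk G=1$. Otherwise, the subbundle $G'$ in the proof of Lemma \ref{cliff} also gives equality in that lemma. Since $h^0(G)>\rk G$, some non-zero section of $G$ vanishes at a point, so $1\le\mu(G')\le2g-2$. By induction on the rank, $K_C\subset G'$.
\end{proof}

\begin{prop}[Butler]\label{butler}
Let $E$ be stable of rank $n$, degree $d$ and slope $\mu\ge2g$. Then $E$ is generated and $D_E$ is semistable of rank $d-ng$. Moreover, $D_E$ is stable if $\mu>2g$, or if $C$ is non-hyperelliptic and $\Hom(K_C,E)=0$.
\end{prop}

\begin{proof}
We have $h^1(E)=h^1(E(-p))=0$ for all $p\in C$, so $E$ is generated and $\rk D_E=d-ng=cd$, where $c:=1-g/\mu\ge\frac12$. Any semistable $G$ with $0\le\mu(G)\le\mu$ satisfies
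\begin{equation}\label{bound}
h^0(G)\le\rk G+c\deg G.
\end{equation}
Indeed, Lemma \ref{cliff} applies if $\mu(G)\le2g-2$, and otherwise Riemann-Roch gives $h^0(G)=\rk G+(1-g/\mu(G))\deg G$. We see also that, for $0<\mu(G)<\mu$, equality in \eqref{bound} forces $\mu(G)\le2g-2$ and $c=\frac12$.

Let $A$ be a non-zero quotient bundle of $D_E$, let $V$ be the image of $H^0(E)^*$ in $H^0(A)$, and put $m=\dim V$ and $F=D_{A,V}$. Then $V^*\subset H^0(E)$, and the evaluation map $V^*\otimes\cO_C\to E$ vanishes on $A^*\subset D_E^*$. It therefore factors through some $\varphi:F\to E$. Let $G_i$ be the HN factors of $F$, and let $F_+$ be made up of those of slope $>\mu$. As before, $\varphi$ factors through $F/F_+$, and \eqref{bound} gives
\begin{align*}
m\le\dim\varphi(H^0(F))\le h^0(F/F_+)&\le\sum_{\mu(G_i)\le\mu}(\rk G_i+c\deg G_i)\\
&\le m-\rk A+c\deg A.
\end{align*}
Thus $\mu(A)\ge1/c=\mu(D_E)$, and $D_E$ is semistable.

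Suppose that $\mu(A)=1/c$, so that equality holds throughout. Then $F_+=0$, the map $\varphi$ is injective on sections, and $G_1\subset F$ gives equality in \eqref{bound}. Note that $\mu(G_1)\ge\mu(F)>0$.

If $\mu(G_1)<\mu$, then $\mu(G_1)\le2g-2$ and $c=\frac12$, that is, $\mu=2g$. When $C$ is non-hyperelliptic, Lemma \ref{equal} gives $K_C\subset G_1$, and $\varphi$ is non-zero on $K_C$ because it is injective on sections. So either of the additional hypotheses implies that $\mu(G_1)=\mu$. Since $h^0(G_1)>0$, the map $G_1\to E$ is non-zero, hence surjective by the stability of $E$. It follows that $\deg A=\deg F\ge\deg G_1\ge d$. Therefore $\rk A\ge cd$ and $A=D_E$, which proves stability.
\end{proof}

\begin{rem}
For $E$ as in Proposition \ref{butler}, the identity element of $H^0(E)^*\otimes H^0(E)\subset H^0(D_E)\otimes H^0(E)$ maps to zero in $H^0(D_E\otimes E)$, and $\mu(D_E)=\mu/(\mu-g)$. Taking $\mu=2g$ and then $\mu>2g$, we see that neither slope bound in Proposition \ref{inj} can be relaxed while the other is kept.
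\end{rem}

\subsection{Application to twisted BN loci}
We can now deduce \cite[Theorem 1.3]{bn1}, by the same count as in that paper.

\begin{theorem}\label{third}
Let $B(n_1,d_1,k_1)\ne\emptyset$, where $k_1>n_1\ge2$. Let $n\ge1$ and $d\ge2ng$, with $d>2ng$ if $C$ is hyperelliptic, and put $(n_2,d_2)=(d-ng,-d)$. Then $B^k(\cU_1,\cU_2)\ne\emptyset$ for all
\[k\le(d-n(g-1))(k_1-n_1)-nd_1.\]
If we write $k=d(k_1-n_1)-e$ and keep $n_1$, $d_1$, $k_1$, $n$ and $e$ fixed, then $\beta^k(\cU_1,\cU_2)<0$ for $d\gg0$, provided that
\[d_1<k_1+n_1(g-1)-\frac{g-1}{k_1-n_1}.\]
\end{theorem}

\begin{proof}
We first choose $E\in M(n,d)$ with $D_E$ stable. If $d>2ng$, any $E$ will do, by Proposition \ref{butler}. If $d=2ng$, then $C$ is non-hyperelliptic, so $g\ge3$ and there is a line bundle $L$ of degree $2$ with $h^0(L)=0$. Every bundle on $C$ deforms to a stable one \cite[Proposition 2.6]{nr}. Deforming $(K_C\otimes L)^{\oplus n}$, we obtain by semicontinuity a stable $E$ with $\Hom(K_C,E)=0$, and Proposition \ref{butler} applies again.

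Let $E_1\in B(n_1,d_1,k_1)$. Since $d_1\ge0$, a comparison of slopes gives $H^1(E_1\otimes E)^*=\Hom(E,K_C\otimes E_1^*)=0$. Hence, by \eqref{span} and Riemann-Roch,
\[h^0(E_1\otimes D_E^*)\ge k_1h^0(E)-h^0(E_1\otimes E)=(d-n(g-1))(k_1-n_1)-nd_1,\]
and $(E_1,D_E^*)\in B^k(\cU_1,\cU_2)$. Finally, \eqref{beta} is a polynomial in $d$ of degree at most $2$, in which $d^2$ has coefficient
\[g-1-(k_1-n_1)(k_1+n_1(g-1)-d_1).\]
The condition on $d_1$ says that this is negative.
\end{proof}

\end{document}
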